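\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}

\title{One Invariant for Truthful Unsplittable Flow\\
in Large Capacity Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{unsplittable flow problem} asks for a most valuable set of
connection requests that can be routed, each on one path, within the edge
capacities of a graph. Azar, Gamzu and Gutner proved that when the capacities
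are $\Omega(\ln m/\epsilon^2)$ times the largest demand, where $m$ is the
number of edges, a greedy algorithm with exponential edge weights is monotone
and has approximation ratio $(1+\epsilon)\frac{\ee}{\ee-1}$. The algorithm
therefore yields a deterministic truthful mechanism.

We give a shorter proof of this theorem, for the same algorithm and with the
same constants. The approximation guarantee follows from one invariant: the
total edge weight, multiplied by a fixed power of the distance to the optimum,
never increases. The proof needs no linear program and no estimate of a sum
over the iterations, and its only analytic tool is the convexity of the
exponential function. It also covers single-minded multi-unit combinatorial
auctions and unsplittable flow with repetitions.
\end{abstract}

\section{Introduction}

\noindent\textbf{The problem.}
In the \emph{unsplittable flow problem}, a directed or undirected graph
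$G=(V,E)$ has $m$ edges, and edge $e$ has capacity $c_e$. Each request $r$ of
a set $\cR$ specifies distinct terminals $s_r$ and $t_r$, a demand
$d_r\in(0,1]$, and a value $v_r>0$. A solution selects some of the requests
and assigns a simple $s_r$--$t_r$ path to each selected $r$. It is
\emph{feasible} if the demands routed through every edge $e$ add up to at most
$c_e$. We write $\OPT$ for the largest total value of a feasible solution, and
$B=\min_e c_e$. Throughout, $B\ge1$ and $m\ge2$, and requests whose terminals
are joined by no path have been discarded.

\smallskip\noindent\textbf{The setting.}
The network and the terminals are public. The demand and the value of a request
are reported by an agent, who will misreport them if this is profitable. A
mechanism chooses a solution and payments, and is \emph{truthful} if honest
reporting is a dominant strategy for every agent. Suitable payments exist when
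the underlying algorithm is monotone and exact, in the sense recalled in
Section~\ref{sec:prelim}.

\smallskip\noindent\textbf{The motivation.}
Azar, Gamzu and Gutner~\cite{AGG} showed that their monotone algorithm
\textsf{Bounded-UFP} approaches the ratio $\frac{\ee}{\ee-1}$ when $B$ is a
large multiple of $\ln m$. The same constant is familiar from the greedy
algorithm for maximum coverage, where it has a very short explanation: spending
a fraction $x$ of the budget closes a fraction $x$ of the gap to the optimum.
The known analyses of \textsf{Bounded-UFP} and its submodular
variant~\cite{AGG,AG} reach the constant by a longer route. Our aim is to make
the short explanation work in a network, where there are $m$ budgets and their
relative weights change at every step.

\subsection{Our results}

\noindent\textbf{A proof by one invariant.}
We reprove the main theorem of~\cite{AGG}, stated below as
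Theorem~\ref{thm:main}. Let $\Phi$ be the total edge weight maintained by the
algorithm, and let $\Gamma$ be $\OPT$ minus the value collected so far. Suppose
that the next request occupies a fraction $x$ of the total weight. Then
$\Gamma$ is multiplied by at most $1-x$, and $\Phi$ by at most $1+Kx$, where
$K$ is fixed throughout the run. The two effects cancel, so
\[
  \Phi\cdot\Gamma^{K}\quad\text{never increases.}
\]
The algorithm leaves requests unserved only when $\Phi$ is large, and then
$\Gamma$ must be small.

\smallskip\noindent\textbf{What is saved.}
The proof in~\cite{AGG} builds a feasible solution of the dual linear program
in every iteration, and bounds the growth of $\Phi$ by a second-order
expansion. It then divides by the current gap, unrolls a recurrence into a sum
of ratios, and compares that sum with a logarithm in a separate claim. The
simplest later analysis that we know, by Azar and Gamzu~\cite{AG}, replaces the
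dual solution by a direct comparison with the optimum and keeps the other
steps. We use their direct comparison. The division by the gap, the recurrence
and the claim on the sum of ratios all disappear, and convexity replaces the
second-order expansion. One lemma remains, and it concerns a single iteration.

\smallskip\noindent\textbf{Other consequences.}
The invariant holds for all capacities and all values of the accuracy
parameter. It also gives the guarantee relative to the fractional optimum, and
a ratio of $O(m^{1/(B-1)})$ for all $B\ge2$. Sections~\ref{sec:muca}
and~\ref{sec:repeat} derive the guarantees of~\cite{AGG} for auctions and for
flows with repetitions in a few lines each. These bounds were known; our
contribution is the proof.

\subsection{Related work}

Routing along shortest paths under exponential weights, until the total weight
passes a threshold, is the method of Garg and K\"onemann~\cite{GK} for
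fractional multicommodity flow. Briest, Krysta and V\"ocking~\cite{BKV} turned
it into a monotone algorithm for unsplittable flow, with ratio
$O(m^{1/(B-1)})$ in general and approaching $\ee$ for large capacities. Azar,
Gamzu and Gutner~\cite{AGG} lowered the limit to $\frac{\ee}{\ee-1}$. They also
proved a matching lower bound for a family of iterative path minimizing
algorithms, which we do not revisit. Azar and Gamzu~\cite{AG} extended the
method to monotone submodular objectives, and their algorithm was later adapted
to non-monotone and symmetric ones~\cite{SZZZ,WZSZ}. Our arguments for
feasibility and monotonicity are the standard ones of~\cite{BKV,AGG}. The
convexity bound on the growth of the weights is also standard; a form of it
appears in the small-width analysis of~\cite{AG}.

The geometric decrease of the gap under greedy selection goes back to
Nemhauser, Wolsey and Fisher~\cite{NWF} and, for a knapsack constraint, to
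Wolsey~\cite{Wol}. The closest antecedent of our invariant is in notes of
Young~\cite{YoungNotes} on budgeted maximum coverage, where the fraction of the
budget spent plus the logarithm of the relative gap stays nonpositive. The
logarithm of our invariant has this form, with $\frac1K\ln(\Phi/m)$ in place of
the fraction spent. Using the logarithm of a sum of exponential weights to
track many constraints is itself a classical device; see~\cite{Young}. Chekuri,
Jayram and Vondr\'ak~\cite{CJV} combine multiplicative weights with the
continuous greedy method to compute fractional solutions, and their analysis
likewise follows the objective and the weights along a common clock. We are not
aware of an earlier use of the invariant for the integral algorithms
of~\cite{AGG,AG}.

\section{Preliminaries}\label{sec:prelim}

We recall the two properties that lead to truthfulness.

\begin{definition}
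An algorithm is \emph{monotone} if a selected request remains selected when its
demand is weakly lowered and its value is weakly raised, the rest of the input
being unchanged.
\end{definition}

\begin{definition}
An algorithm is \emph{exact} if it gives every selected request precisely its
reported demand, and gives the other requests nothing.
\end{definition}

\begin{theorem}[\cite{LOS,BKV}]\label{thm:truth}
A monotone and exact algorithm for unsplittable flow can be supplied with
payments that make it a truthful mechanism. The payments can be computed
efficiently by means of the algorithm.
\end{theorem}

This theorem is used only for Corollary~\ref{cor:mech}. The proof of the main
theorem relies on nothing beyond the fact that the exponential function lies
above its tangents and below its chords: for real $z$ and $a\in[0,1]$,
\begin{align}
  1+z &\le \ee^{z}, \label{eq:tangent}\\
  \ee^{az}-1 &\le a\,(\ee^{z}-1). \label{eq:chord}
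\end{align}

\section{Unsplittable Flow Problem}\label{sec:ufp}

\subsection{The algorithm}

Algorithm~\ref{alg:ufp} is the algorithm of~\cite{AGG}, without the auxiliary
variables that serve only its original analysis. It keeps a length $y_e$ for
every edge, and we write $y(p)=\sum_{e\in p}y_e$ for the length of a path $p$.
Ties are broken independently of the reports: between requests by a fixed
order, and between paths by a deterministic shortest path routine.

\begin{algorithm}[ht]
\caption{\textsf{Bounded-UFP}$(\delta)$, for a parameter $\delta>0$}
\label{alg:ufp}
\begin{algorithmic}[1]
\State $\cL\gets\cR$, and $y_e\gets 1/c_e$ for every edge $e$
\While{$\cL\ne\emptyset$ and $\sum_{e}c_ey_e\le \ee^{\delta(B-1)}$}
  \State for every $q\in\cL$, find a shortest $s_q$--$t_q$ path $p_q$
         under the lengths $y$
  \State select the request $r\in\cL$ of least \emph{score}
         $d_r\,y(p_r)/v_r$
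  \State route $r$ along $p_r$, and remove $r$ from $\cL$
  \State $y_e\gets y_e\,\ee^{\delta Bd_r/c_e}$ for every $e\in p_r$
\EndWhile
\State \Return the selected requests and their paths
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

This subsection proves the following theorem, which is Theorem~3.1
of~\cite{AGG} with the constant that its proof there provides.\footnote{The
assumption $m\ge2$ is implicit in~\cite{AGG}. For $m=1$ the condition on $B$ is
vacuous, and on one edge of capacity $1$ the algorithm stops after one request,
however small the demands are. In that case our proof applies with $\ln 2$ in
place of $\ln m$ in the condition.}

\begin{theorem}\label{thm:main}
Let $\epsilon\in(0,1]$ and $B\ge 36\ln m/\epsilon^2$. Then
\textsf{Bounded-UFP}$(\epsilon/6)$ runs in polynomial time, is monotone and
exact, and returns a feasible solution whose value $P$ satisfies
\[
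  \OPT\le(1+\epsilon)\,\frac{\ee}{\ee-1}\,P .
\]
\end{theorem}

Together with Theorem~\ref{thm:truth}, this gives a mechanism.

\begin{corollary}\label{cor:mech}
Under the same assumptions, unsplittable flow with private demands and values
has a deterministic polynomial-time truthful mechanism of ratio
$(1+\epsilon)\frac{\ee}{\ee-1}$.
\end{corollary}

The three lemmas below hold for every $\delta>0$. We use the following notation
at any point between iterations.
\begin{itemize}
\item $\Phi=\sum_e c_ey_e$ is the \emph{total weight}. Initially $\Phi=m$.
\item $P$ is the value of the requests selected so far, and $\Gamma=\OPT-P$ is
  the \emph{gap}. Initially $\Gamma=\OPT$.
\item $K=(\ee^{\delta}-1)B$ is a positive constant of the run.
\end{itemize}

\noindent\textbf{Correctness and truthfulness.}
We first check the properties that do not involve the optimum.

\begin{lemma}\label{lem:feasible}
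The solution is feasible at all times. In particular, $\Gamma\ge0$.
\end{lemma}

\begin{proof}
If edge $e$ carries total demand $f_e$, then $c_ey_e=\ee^{\delta Bf_e/c_e}$.
When an iteration begins, this is at most $\Phi\le\ee^{\delta(B-1)}$. Hence
$f_e\le c_e-c_e/B\le c_e-1$, and the iteration adds at most $1$ to $f_e$.
\end{proof}

\begin{lemma}\label{lem:monotone}
The algorithm is monotone and exact.
\end{lemma}

\begin{proof}
Exactness is immediate. For monotonicity, take a run in which $r$ is never
selected, and weakly raise $d_r$ and weakly lower $v_r$. As long as the new run
agrees with the old one, both have the same lengths, the same list and the same
outcome of the loop test. The score of $r$ has not decreased and the other
scores are unchanged, so the same request is selected next, on the same path.
By induction the runs coincide, and $r$ is still not selected.
\end{proof}

\noindent\textbf{Approximation.}
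The guarantee rests on the following invariant.

\begin{lemma}\label{lem:invariant}
No iteration increases $\Phi\cdot\Gamma^{K}$.
\end{lemma}

\begin{proof}
Consider an iteration that routes $r$ along $p$. Unprimed symbols refer to its
beginning and primed symbols to its end. Put $x=d_r\,y(p)/\Phi$.

Fix an optimal solution. Let $Q$ be the set of its requests that are still in
$\cL$, and let $p^*_q$ be the path it assigns to $q\in Q$. Its other requests
have already been selected, so $\sum_{q\in Q}v_q\ge\Gamma$. The score of $r$ is
$x\Phi/v_r$, and by the selection rule it is at most $d_q\,y(p^*_q)/v_q$ for
every $q\in Q$. Therefore
\begin{equation}\label{eq:gap}
  x\Phi\,\Gamma
  \;\le\; x\Phi\sum_{q\in Q}v_q
  \;\le\; v_r\sum_{q\in Q}d_q\,y(p^*_q)
  \;\le\; v_r\sum_{e}c_ey_e
  \;=\; v_r\Phi ,
\end{equation}
where the third inequality holds because the optimal solution puts at most
$c_e$ on each edge $e$. Thus $\Gamma'=\Gamma-v_r\le(1-x)\Gamma$.

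Next, \eqref{eq:chord} with $z=\delta$ and $a=Bd_r/c_e\le1$ gives
\begin{equation}\label{eq:weight}
  \Phi'-\Phi
  \;=\;\sum_{e\in p}c_ey_e\bigl(\ee^{\delta Bd_r/c_e}-1\bigr)
  \;\le\;\sum_{e\in p}y_e\,Bd_r\,(\ee^{\delta}-1)
  \;=\;Kx\Phi .
\end{equation}
By \eqref{eq:tangent}, we now have $0\le\Gamma'\le\ee^{-x}\Gamma$ and
$\Phi'\le\ee^{Kx}\Phi$. Hence $\Phi'\,(\Gamma')^{K}\le\Phi\,\Gamma^{K}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:feasible} and~\ref{lem:monotone} give feasibility, monotonicity
and exactness. There are at most $|\cR|$ iterations, each with at most $|\cR|$
shortest path computations and $m$ length updates. The running time is thus
polynomial, where, as in~\cite{AGG}, operations on the real lengths count as
single steps.

If the algorithm ends with $\cL=\emptyset$, then $P=\OPT$. Otherwise it ends
with $\Phi>\ee^{\delta(B-1)}$, and Lemma~\ref{lem:invariant} gives
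$\ee^{\delta(B-1)}\,\Gamma^K\le m\cdot\OPT^K$. In both cases,
\begin{equation}\label{eq:general}
  P\ge\bigl(1-\ee^{-\theta}\bigr)\OPT,
  \qquad\text{where}\quad
  \theta=\frac{\delta(B-1)-\ln m}{(\ee^{\delta}-1)B}.
\end{equation}
It remains to substitute $\delta=\epsilon/6$. Since
$\delta\le\ln m\le\delta^2B$, the numerator of $\theta$ is at least
$\delta B(1-2\delta)$. Also $\ee^{\delta}-1\le\delta/(1-\delta)$, by
\eqref{eq:tangent} with $z=-\delta$. Consequently,
\begin{equation}\label{eq:theta}
  \theta\;\ge\;(1-2\delta)(1-\delta)\;\ge\;1-\frac{\epsilon}{2}
  \;\ge\;\frac{1}{1+\epsilon}.
\end{equation}
Finally, \eqref{eq:chord} with $z=-1$ and $a=1/(1+\epsilon)$ yields
$1-\ee^{-\theta}\ge1-\ee^{-a}\ge(1-1/\ee)/(1+\epsilon)$.
\end{proof}

\begin{remark}
The analysis in~\cite{AGG} bounds the ratio against the fractional optimum, and
so does ours. A fractional solution routes a share $\xi_{q,p}\ge0$ of request
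$q$ along path $p$, with $\sum_p\xi_{q,p}\le1$ and within the capacities.
Define $\Gamma$ using the fractional optimum; it is still nonnegative. The
selected requests contribute at most $P$ to that optimum. So \eqref{eq:gap}
remains valid with its sums over $Q$ replaced by sums over all pairs $(q,p)$
with $q\in\cL$, weighted by $\xi_{q,p}$. Nothing else changes.
\end{remark}

\begin{remark}
Bound \eqref{eq:general} holds for every $\delta>0$. For $B>1$, take
$\delta=1+\ln m/(B-1)$, so that the numerator of $\theta$ equals $B-1$. By
\eqref{eq:tangent}, $1-\ee^{-\theta}\ge\theta/(1+\theta)$, and the ratio is at
most $1+1/\theta\le\frac{\ee B}{B-1}\,m^{1/(B-1)}$. For $B\ge2$, this is the
$O(m^{1/(B-1)})$ guarantee of~\cite{BKV}.
\end{remark}

\section{Single-minded Multi-unit Combinatorial Auction}\label{sec:muca}

In this problem there are $m\ge2$ items, item $u$ has $c_u$ copies, and
$B=\min_u c_u$. Request $r$ has value $v_r$ for receiving one copy of each item
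in a bundle $U_r$. Algorithm \textsf{Bounded-MUCA} of~\cite{AGG} is
Algorithm~\ref{alg:ufp} with items in place of edges, with $d_r=1$, and with
$U_r$ as the only admissible ``path'' of $r$.

\begin{theorem}
Let $\epsilon\in(0,1]$ and $B\ge36\ln m/\epsilon^2$. Then
\textsf{Bounded-MUCA}$(\epsilon/6)$ runs in polynomial time, is exact, and
returns a feasible $(1+\epsilon)\frac{\ee}{\ee-1}$-approximate solution. A
selected request remains selected if its value is raised or its bundle is
replaced by a subset.
\end{theorem}

\begin{proof}
Section~\ref{sec:ufp} treats a path only as a set of edges, so its proofs apply
as they stand. Enlarging a bundle cannot decrease its score, which is all that
the proof of Lemma~\ref{lem:monotone} requires.
\end{proof}

\section{Unsplittable Flow with Repetitions}\label{sec:repeat}

Here a request may be routed any number of times, and earns its value each
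time. Algorithm \textsf{Bounded-UFP-Repeat} of~\cite{AGG} is
Algorithm~\ref{alg:ufp} without the removal of $r$ from $\cL$. We assume
$\cR\ne\emptyset$, and write $c_{\max}=\max_e c_e$ and $d_{\min}=\min_r d_r$.

\begin{theorem}
Let $\epsilon\in(0,1]$ and $B\ge36\ln m/\epsilon^2$. Then
\textsf{Bounded-UFP-Repeat}$(\epsilon/6)$ returns a feasible
$(1+\epsilon)$-approximate solution after at most $mc_{\max}/d_{\min}$
iterations.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:feasible} still applies. Every iteration adds at least
$d_{\min}$ to the load of some edge, which bounds the number of iterations.
Since no request leaves $\cL$, we may take $Q$ in \eqref{eq:gap} to be the
whole optimal solution, with multiplicities, and obtain $x\cdot\OPT\le v_r$. By
\eqref{eq:weight} and \eqref{eq:tangent}, the iteration then multiplies $\Phi$
by at most $\ee^{Kv_r/\OPT}$. At termination,
\[
  \ee^{\delta(B-1)}<\Phi\le m\,\ee^{KP/\OPT}.
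\]
Hence $P\ge\theta\cdot\OPT$, and \eqref{eq:theta} completes the proof.
\end{proof}

\end{document}
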